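\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ga}{\Gamma_0^1}
\newcommand{\cc}{\mathbb C}
\newcommand{\hg}{\widehat g}
\newcommand{\hd}{\widehat\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\inn}[1]{\langle #1\rangle}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Img}{Im}

\begin{document}
\title{A Serre--Swan theorem for arbitrary Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47L25, 53C20; 47L30, 53C05}
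\keywords{Hilbert bundles, operator $*$-modules, bounded geometry, Hardy inequalities, Serre--Swan theorem.}

\begin{abstract}
Kaad proved that, over a manifold $M$ of bounded geometry, operator $*$-modules over $C^1_0(M)$ are equivalent to Hilbert bundles of bounded geometry.

We describe the operator $*$-modules over every Riemannian manifold, complete or not. They correspond to the Hilbert bundles with connection for which a certain Hardy constant, defined by parallel transport, is finite. When the Ricci curvature is bounded below, these are again the bundles of bounded geometry, and in finite rank they are characterized by a linear bound on holonomy.

In general bounded geometry of the bundle is not enough, even for line bundles. It is enough for all metrics on $M$ if and only if $M$ is compact, one-dimensional, or a surface of finite genus.
\end{abstract}

\maketitle
\tableofcontents

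\section{Introduction}

Let $M$ be a Riemannian manifold, and let $C^1_0(M)$ be the algebra of $C^1$-functions which vanish at infinity together with their differentials. This is an operator $*$-algebra. Its standard module is $C^1_0(M,H)$, where $H$ is a separable Hilbert space of infinite dimension, and the images of the completely bounded projections on the standard module are called \emph{operator $*$-modules}. Kaad and Lesch introduced these modules for the unbounded Kasparov product, and posed the problem of characterizing them over $C^1_0(M)$, see \cite[Remark 3.7]{KL}.

Kaad \cite{Ka1} solved this problem when $M$ has $C^0$-bounded geometry, which means that the injectivity radius is positive and that the normal charts of some fixed radius are uniformly bi-Lipschitz. His Serre--Swan theorem says that the functor $\Ga$ of $C^1$-sections vanishing at infinity is then an equivalence from Hilbert bundles of bounded geometry to operator $*$-modules. Engel \cite{En} obtained a related result for smooth bundles of finite rank, also over a base of bounded geometry, and Rieffel \cite{Ri} studied bundles over compact metric spaces through Lipschitz projections. Later work on unbounded geometry \cite{Ka2,MR,BKM} enlarges the class of modules. We know of no description of the operator $*$-modules themselves over a general base. We therefore consider two questions:

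\smallskip
\emph{Which bundles correspond to operator $*$-modules when nothing is assumed about $M$? For which $M$ are these still the bundles of bounded geometry?}
\smallskip

Our geometric objects are Hilbert bundles $E$ with a Hermitian connection, and the morphisms are the bounded bundle maps with bounded covariant derivative. If the metric $g$ is incomplete, all bounds are taken with respect to a complete metric $\hg$, obtained by dividing lengths by the distance to the metric boundary (truncated at $1$). If $g$ is complete then $\hg=g$. Parallel transport $T_\gamma$ along a path $\gamma$ of length $\ell(\gamma)$ defines a difference quotient $D_\gamma s$ for each section $s$. A \emph{Hardy inequality} for $E$ is an inequality
\[
\sum_x\inn{s(x),w_xs(x)}\le\sum_\gamma\inn{D_\gamma s,\rho_\gamma D_\gamma s},
\]
valid for all $s$, with finite sums and finite rank coefficients $w_x=w_x^*$ and $\rho_\gamma\ge0$. The \emph{Hardy constant} $h(E)\in[0,\infty]$ is the least $h$ such that $\sum\tr w_x\le h^2\sum\tr\rho_\gamma$ for all Hardy inequalities. It answers the first question.

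\begin{thm}\label{t:A}
Let $M$ be any Riemannian manifold, and let $E$ be a Hilbert bundle with connection over $M$. Then $\Ga(E)$ is an operator $*$-module if and only if $h(E)<\infty$. The functor $\Ga$ is an equivalence from the category of Hilbert bundles with connection and finite Hardy constant to the category of operator $*$-modules over $C^1_0(M)$.
\end{thm}

We say that $E$ has \emph{bounded geometry} if it has trivializations with uniformly bounded connection forms over all balls of some fixed radius. Over the manifolds of \cite{Ka1} this gives Kaad's category. The next theorem shows that his result only needs the existence of certain Lipschitz partitions of unity, a condition which we call property A at small scales (Definition \ref{d:A}).

\begin{thm}\label{t:B}
Suppose that $M$ has property A at small scales. This holds if $M$ has $C^0$-bounded geometry, if the Ricci curvature of $M$ is bounded below, or if $M$ is a surface of finite genus. Completeness is not required in the last two cases. Then:
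\begin{enumerate}
\item The functor $\Ga$ is an equivalence from Hilbert bundles of bounded geometry to operator $*$-modules over $C^1_0(M)$.
\item If $E$ has finite rank, then $\Ga(E)$ is an operator $*$-module if and only if there is a $C>0$ such that $\|T_\gamma-1\|\le C\ell(\gamma)$ for all loops $\gamma$.
\end{enumerate}
\end{thm}

One might expect statement (1) to hold on every complete manifold. It already fails for a complete metric on $\mathbb R^3$, and we can say exactly which manifolds carry a counterexample.

\begin{thm}\label{t:C}
For a connected smooth manifold $M$ the following are equivalent:
\begin{enumerate}
\item For every Riemannian metric on $M$, the functor $\Ga$ is an equivalence from Hilbert bundles of bounded geometry to operator $*$-modules.
\item The same holds for every complete Riemannian metric on $M$.
\item $M$ is compact, one-dimensional, or a surface of finite genus.
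\end{enumerate}
\end{thm}

The counterexamples are smooth line bundles with bounded curvature, and they have uniformly bounded trivializations over the balls of \emph{any} fixed radius. This is why a global condition appears in Theorem \ref{t:A}. We do not know whether, for an individual metric, property A at small scales is necessary for Theorem \ref{t:B}(1).

Several ideas are borrowed. The stabilization formula in Proposition \ref{p:patch} and the trivializations in Section \ref{s:image} are those of \cite{Ka1}. The Hardy constant is modelled on the dual formula of Linial, London and Rabinovich for Euclidean distortion \cite{LLR}. The holonomy criterion is proved by a discrete version of Uhlenbeck's continuity method \cite{Uh}. The counterexample rests on the Poincar\'e inequality of the discrete cube, which goes back to Enflo \cite{Enf}.

Section \ref{s:bundles} sets up the geometric categories, and Section \ref{s:modules} computes the morphisms of the standard module without completeness. In Section \ref{s:stab} we determine when a bundle embeds in the trivial one with bounded derivative. Section \ref{s:image} constructs image bundles and Section \ref{s:counter} constructs the counterexamples. The three theorems are deduced in Section \ref{s:final}.

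\section{Hilbert bundles with connection}\label{s:bundles}

\subsection{Manifolds}
Throughout the paper $(M,g)$ is a connected smooth Riemannian manifold without boundary, of dimension $N\ge1$. Let $\overline M$ be its metric completion and put
\[
\delta(x):=\min\{1,\operatorname{dist}_g(x,\overline M\setminus M)\}.
\]
The function $\delta$ is positive and $1$-Lipschitz, and the closed $g$-balls about $x$ of radius less than $\delta(x)$ are compact. Fix a smooth function $\hd$ with $\delta/2\le\hd\le\delta$, taking $\hd=1$ if $g$ is complete, and define
\[
\hg:=\hd^{-2}g .
\]
This is a version of the quasihyperbolic metric \cite{GP}. It is complete. Indeed, $\hg\ge g$, and if a path of finite $g$-length $L$ leaves every compact set, then $\delta\le L-t$ at arclength $t$, so its $\hg$-length is infinite.

\emph{Unless $g$ is mentioned, lengths $\ell$, distances $d$, balls $B(x,r)$ and norms of one-forms refer to $\hg$.} Paths are piecewise smooth.

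\begin{dfn}\label{d:A}
The manifold $M$ has \emph{property A at small scales} if for every $r>0$ there are a set $I$ and a Lipschitz map $\phi=(\phi_i):M\to\ell^2(I)$ such that $\|\phi(x)\|=1$ for all $x$, and each set $\{\phi_i\ne0\}$ lies in a ball of radius $r$.
\end{dfn}

In Yu's property A \cite{Yu} one asks for small variation and allows large supports. Here the supports are small and the Lipschitz constant may be large.

\begin{lemma}\label{l:A}
Each of the following implies property A at small scales:
\begin{enumerate}
\item $M$ has $C^0$-bounded geometry.
\item $\Ric_g\ge-\kappa\,\delta^{-2}g$ for some $\kappa\ge0$. This includes any constant lower bound.
\item $M$ is a surface of finite genus, that is, its compact subsurfaces have bounded Euler genus.
\end{enumerate}
\end{lemma}
\begin{proof}
It suffices to find, for every $r>0$, a cover $\{U_i\}$ of finite multiplicity $K$ by sets of diameter less than $r$, and an $s>0$ such that each ball of radius $s$ lies in some $U_i$. Indeed, the functions $f_i:=\min\{s,d(\cdot,M\setminus U_i)\}$ then define a $\sqrt{2K}$-Lipschitz map $f:M\to\ell^2(I)$ with $\|f\|\ge s$, and we take $\phi=f/\|f\|$.

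(1) Here $\hg=g$. By \cite[Section 2.1]{Ka1}, for all small $\ep$ there is a cover by balls $B(y_i,\ep)$ such that the balls $U_i=B(y_i,2\ep)$ have finite multiplicity.

(2) Let $\ep\le1/100$, let $\{y_i\}$ be a maximal $\ep$-separated set, and put $U_i=B(y_i,2\ep)$. We must bound the multiplicity. Fix $x$ and put $g_x=\delta(x)^{-2}g$. The $g_x$-ball of radius $1/2$ about $x$ has compact closure, and on it
\[
\Ric\ge-4\kappa g_x,\qquad \tfrac49g_x\le\hg\le16g_x .
\]
With respect to $g_x$, the points $y_i$ with $x\in U_i$ are therefore $\ep/4$-separated and lie within $3\ep$ of $x$. The $g_x$-balls of radius $\ep/8$ about them are disjoint, and all of these lie in the $g_x$-ball of radius $7\ep$ about any one of the points. The Bishop--Gromov inequality bounds their number in terms of $N$ and $\kappa$.

(3) A complete Riemannian surface of finite Euler genus has Assouad--Nagata dimension at most two \cite[Theorem 8.3]{B+}; see also \cite{JL} for the planar case. Thus there is a $c$ such that, for every $s>0$, the surface $(M,\hg)$ is covered by sets of diameter at most $cs$, of which every $s$-ball meets at most three. Let the $U_i$ be the open $s$-neighbourhoods of these sets.
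\end{proof}

\subsection{Hilbert bundles}
An operator valued map $\alpha$ is \emph{strongly $C^1$} if $x\mapsto\alpha(x)\xi$ is $C^1$ for each vector $\xi$. It is \emph{$*$-strongly $C^1$} if the same is also true of $\alpha^*$. By uniform boundedness, a strongly $C^1$ map and its derivative are locally bounded in norm, so the Leibniz rule holds for products. For an operator valued one-form $A$, we write $\|A\|$ for the supremum of $\|A(v)\|$ over all unit tangent vectors $v$ in its domain.

\begin{dfn}\label{d:bundle}
A \emph{Hilbert bundle} $E\to M$ has separable fibres and a maximal atlas of unitary local trivializations with strongly $C^1$ transition maps. A \emph{connection} on $E$ is a covariant derivative $\nabla$ which in each trivialization has the form $d+A$, where $A$ is a strongly continuous one-form with values in the bounded skew-adjoint operators. We also require the following regularity:
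\begin{itemize}
\item[(R)] There is an $\eta<\infty$ such that every point has a neighbourhood with a trivialization in which $\|A\|\le\eta$.
\end{itemize}
A \emph{morphism} $\alpha:E\to F$ is a $*$-strongly $C^1$ bundle map with $\sup_x\|\alpha(x)\|<\infty$ and $\|\nabla\alpha\|<\infty$, where $\nabla\alpha:=\nabla\circ\alpha-\alpha\circ\nabla$.

A \emph{stabilization} of $E$ is a morphism $V:E\to M\times H$ with $V^*V=1$, where $M\times H$ has the connection $d$.
\end{dfn}

Condition (R) is automatic if the connection forms are norm continuous, since the exponential of a linear function is a gauge transformation which makes $A$ vanish at a given point. So it holds for all smooth connections and all bundles of finite rank. The adjoint of a morphism is a morphism, since $\nabla_v(\alpha^*)=(\nabla_v\alpha)^*$.

Parallel transport along a path $\gamma$ from $y$ to $z$ is a unitary $T_\gamma:E_y\to E_z$. For any family of bounded operators $V(x):E_x\to H'$ into a Hilbert space $H'$, put
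\[
\Lip(V):=\sup_\gamma\frac{\|V(z)T_\gamma-V(y)\|}{\ell(\gamma)},
\]
where $\gamma$ runs through all nonconstant paths and $y,z$ are its endpoints. If $V$ is a morphism, integration along $\gamma$ gives $\Lip(V)\le\|\nabla V\|$. Likewise, a trivialization $\psi$ with connection form $A$ satisfies
\begin{equation}\label{e:triv}
\|\psi(z)T_\gamma-\psi(y)\|\le\|A\|\,\ell(\gamma)
\end{equation}
for the paths in its domain.

\begin{lemma}\label{l:polar}
Let $W$ be a morphism over an open subset of $M$, with $W^*W\ge1/4$. Then $V=W(W^*W)^{-1/2}$ is an isometric morphism, and $\|\nabla V\|$ is bounded in terms of $\sup\|W\|$ and $\|\nabla W\|$.
\end{lemma}
\begin{proof}
Put $b=\max\{1,\sup\|W\|^2\}$ and $Z=1-W^*W/b$. Then $0\le Z\le q:=1-1/(4b)$, and $(W^*W)^{-1/2}=b^{-1/2}\sum_kc_kZ^k$ with $0<c_k\le1$. Since $\|\nabla(Z^k)\|\le kq^{k-1}\|\nabla Z\|$, the series and its termwise derivative converge uniformly in norm.
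\end{proof}

\begin{dfn}
A Hilbert bundle with connection has \emph{bounded geometry} if there are $r,C>0$ such that over every ball of radius $r$ it has a trivialization with $\|A\|\le C$.
\end{dfn}

\begin{remark}
In \cite[Section 2.2]{Ka1} a bundle of bounded geometry is given by trivializations $\psi_x$ over the balls $B(x,r)$, whose transition maps $\tau_{x,y}$ have uniformly bounded derivatives. Choose any smooth locally finite partition of unity $\{\chi_i\}$ subordinate to balls $B(x_i,r)$, and put $\nabla=\sum\chi_i\psi_{x_i}^{-1}d\psi_{x_i}$. In the trivialization $\psi_x$ the connection form is $\sum\chi_i\tau_{x,x_i}d\tau_{x_i,x}$, which is uniformly bounded. Conversely, the identity $d\tau_{x,y}=\tau_{x,y}A_y-A_x\tau_{x,y}$ shows that bounded connection forms give bounded derivatives of the transition maps. When the connection forms are bounded, it makes no difference whether morphisms and sections are estimated with $d$ or with $\nabla$. So over the manifolds of \cite{Ka1} the two definitions give equivalent categories and the same modules of sections.
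\end{remark}

\subsection{Hardy inequalities}
For a section $s$ of $E$ and a nonconstant path $\gamma$ from $y$ to $z$, put
\[
D_\gamma s:=\frac{T_\gamma^{-1}s(z)-s(y)}{\ell(\gamma)}\in E_y .
\]

\begin{dfn}
Suppose that we are given selfadjoint finite rank operators $w_x$ on $E_x$ for finitely many points $x$, and positive finite rank operators $\rho_\gamma$ on the initial fibres of finitely many nonconstant paths $\gamma$. They form a \emph{Hardy inequality} if
\begin{equation}\label{e:hardy}
\sum_x\inn{s(x),w_xs(x)}\le\sum_\gamma\inn{D_\gamma s,\rho_\gamma D_\gamma s}
\end{equation}
for all sections $s$. The \emph{Hardy constant} is
\[
h(E):=\inf\Big\{h\ge0:\ \sum_x\tr w_x\le h^2\sum_\gamma\tr\rho_\gamma\ \text{ for every Hardy inequality}\Big\},
\]
with $\inf\emptyset=\infty$.
\end{dfn}

Only finitely many values of $s$ occur in \eqref{e:hardy}, so the regularity of $s$ is irrelevant. The inequality says that a discrete Schr\"odinger operator $D^*\rho D-w$, on a finite graph drawn in $M$, is positive.

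\section{Operator $*$-modules}\label{s:modules}

\subsection{Modules of sections}
We use the terminology of \cite[Section 3]{Ka1}. A \emph{hermitian operator module} over $C^1_0(M)$ is an operator space with a completely bounded right action and a completely bounded $C^1_0(M)$-valued hermitian form. A \emph{morphism} is a completely bounded module map with a completely bounded adjoint. An \emph{operator $*$-module} is a hermitian operator module which is unitarily isomorphic to the image of a selfadjoint idempotent morphism of the standard module.

Let $\Ga(E)$ be the space of $C^1$-sections $s$ for which $|s|+|\nabla s|_g$ vanishes at infinity. The original metric $g$ is used here. For $s\in M_n(\Ga(E))$, let $\|s\|_1$ be the supremum over $x$ of the norm of
\[
\big(s(x),\nabla s(x)\big):\cc^n\to\big(E_x\oplus(E_x\otimes T_x^*M)\big)^n,
\]
again with respect to $g$. By the Leibniz rule, the pointwise action and the pointwise inner product make $\Ga(E)$ a hermitian operator module; compare \cite[Section 4]{BKM}. The trivial line bundle gives $C^1_0(M)$, with the matrix norms of \cite{Ka1} up to a factor $\sqrt2$. For every $M$, the standard module is $\Ga(M\times H)=C^1_0(M,H)$, see \cite[Section 3.3.1]{Ka1}.

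\begin{lemma}\label{l:decay}
For $s\in M_n(\Ga(E))$ we have $\|s(x)\|\le\delta(x)\|s\|_1$. For $s\in\Ga(E)$, the function $|s|/\delta$ vanishes at infinity.
\end{lemma}
\begin{proof}
The first claim is clear if $\delta(x)=1$. Otherwise, for each $t>\delta(x)$ there is a path from $x$ of $g$-length less than $t$ which converges to a point of $\overline M\setminus M$. For a unit vector $c\in\cc^n$ the function $|sc|$ tends to zero along this path. Hence $|s(x)c|$ is at most $t$ times the supremum of $|\nabla sc|_g$ on the path. This proves the first claim.

For the second, let $\ep>0$, choose a compact set $\mathcal K$ outside which $|\nabla s|_g\le\ep$, and put $\delta_0=\min_{\mathcal K}\delta$. If $\delta(x)<\delta_0/2$, a path as above with $t=2\delta(x)$ misses $\mathcal K$, so $|s(x)|\le2\ep\delta(x)$. On the set $\{\delta\ge\delta_0/2\}$ we have $|s|/\delta\le2|s|/\delta_0$, and $|s|$ vanishes at infinity.
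\end{proof}

\subsection{Morphisms over an arbitrary manifold}
For trivial bundles over a complete manifold, the next result is in \cite[Section 3.4.1]{Ka1}.

\begin{prop}\label{p:mor}
Let $E$ and $F$ be Hilbert bundles with connection.
\begin{enumerate}
\item A morphism $\alpha:E\to F$ induces a morphism $\Ga(\alpha):s\mapsto\alpha s$ of hermitian operator modules, with adjoint $\Ga(\alpha^*)$.
\item If $E$ has a stabilization, every morphism $\beta:\Ga(E)\to\Ga(F)$ equals $\Ga(\alpha)$ for a unique morphism $\alpha:E\to F$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) With respect to $g$, the operator $(\nabla\alpha)(x):E_x\to F_x\otimes T^*_xM$ has norm at most $2\sqrt N\|\nabla\alpha\|/\delta(x)$. Since $\nabla(\alpha s)=(\nabla\alpha)s+\alpha\nabla s$, Lemma \ref{l:decay} shows that $\alpha$ maps $\Ga(E)$ into $\Ga(F)$, and that
\[
\|\alpha s\|_1\le\big(\sup\|\alpha\|+2\sqrt N\|\nabla\alpha\|\big)\|s\|_1
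\]
for all matrices $s$. The same applies to $\alpha^*$.

(2) Every vector in a fibre is the value of a compactly supported $C^1$-section, which gives uniqueness.

Suppose first that $E=M\times H$. The identity $\inn{t,\beta s}(x)=\inn{\beta^*t,s}(x)$ shows that $(\beta s)(x)$ depends only on $s(x)$, and that $(\beta^*t)(x)$ depends only on $t(x)$. So $\beta$ and $\beta^*$ are given by mutually adjoint, hence bounded, operators $\alpha(x)$ and $\alpha(x)^*$. Applying them to sections which are constant near a point in some trivialization, we see that $\alpha$ is $*$-strongly $C^1$.

Fix $x$. Smoothing a function of the $g$-distance to $x$ gives a $\sigma\in C_c^\infty(M)$ with $0\le\sigma\le1$, $\sigma=1$ near $x$ and $|d\sigma|_g\le3/\delta(x)$. For a unit vector $\xi\in H$, the section $s=\sigma\xi$ has $\|s\|_1\le4/\delta(x)$. Let $v$ be a $\hg$-unit vector at $x$, so that $|v|_g\le\delta(x)$. Using Lemma \ref{l:decay} for the first inequality, we get
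\[
|\alpha(x)\xi|\le\delta(x)\|\beta s\|_1\le4\|\beta\|,\qquad
|(\nabla_v\alpha)\xi|=|\nabla_v(\beta s)|\le\delta(x)\|\beta s\|_1\le4\|\beta\| .
\]
Thus $\alpha$ is a morphism.

In general, let $V$ be a stabilization of $E$. Then $\beta\circ\Ga(V^*)=\Ga(\alpha')$ for a morphism $\alpha'$, and $\beta=\Ga(\alpha'V)$.
\end{proof}

The passage to $\hg$ cannot be avoided. On the interval $(0,1)$, multiplication by $x^i$ is a unitary of $C^1_0(0,1)$, although $x^i$ has unbounded derivative.

\begin{cor}\label{c:stab}
The module $\Ga(E)$ is an operator $*$-module if and only if $E$ has a stabilization.
\end{cor}
\begin{proof}
If $V$ is a stabilization, $\Ga(V)$ is a unitary onto the image of the projection $\Ga(VV^*)$. Conversely, if $\Ga(E)$ is an operator $*$-module, there is a morphism $\beta:C^1_0(M,H)\to\Ga(E)$ with $\beta\beta^*=1$. By Proposition \ref{p:mor}, $\beta=\Ga(\alpha)$ with $\alpha\alpha^*=1$, and $\alpha^*$ is a stabilization.
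\end{proof}

\section{Differentiable stabilization}\label{s:stab}

In this section $E$ is a Hilbert bundle with connection over $M$. An \emph{isometric family} is a family of linear isometries $V(x):E_x\to H'$ into one Hilbert space $H'$. No continuity is assumed.

\subsection{The Hardy constant}

\begin{prop}\label{p:dual}
Every isometric family satisfies $\Lip(V)\ge h(E)$. If $h(E)<\infty$, there is an isometric family with values in $H$ and $\Lip(V)=h(E)$.
\end{prop}
\begin{proof}
Let $V$ be an isometric family, let $\{e_k\}$ be an orthonormal basis of $H'$, and put $s_k=V^*e_k$. For $\xi\in E_y$ and a path $\gamma$ from $y$ to $z$ we have
\[
\sum_k|\inn{s_k(y),\xi}|^2=|\xi|^2,\qquad
\sum_k|\inn{D_\gamma s_k,\xi}|^2=\frac{|V(z)T_\gamma\xi-V(y)\xi|^2}{\ell(\gamma)^2}\le\Lip(V)^2|\xi|^2 .
\]
Summing \eqref{e:hardy} over the sections $s_k$ gives $\sum\tr w_x\le\Lip(V)^2\sum\tr\rho_\gamma$. This is the first claim.

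Now suppose that $h:=h(E)<\infty$. Let $\mathcal Z$ be the real vector space of all families $(X,Y)=\big((X_x)_x,(Y_\gamma)_\gamma\big)$, indexed by all points and all nonconstant paths. Here $X_x$ is a bounded selfadjoint operator on $E_x$, and $Y_\gamma$ is one on the initial fibre of $\gamma$. Give $\mathcal Z$ the product of the weak operator topologies. Its continuous linear functionals are
\[
\Lambda(X,Y)=\sum_x\tr(w_xX_x)-\sum_\gamma\tr(\rho_\gamma Y_\gamma),
\]
with finite sums and selfadjoint finite rank operators $w_x,\rho_\gamma$. Let $\mathcal C\subset\mathcal Z$ be the convex cone of all $(X,Y)$ for which there are finitely many sections $s_k$ with
\begin{equation}\label{e:cone}
\inn{\xi,X_x\xi}=\sum_k|\inn{s_k(x),\xi}|^2,\qquad
\inn{\xi,Y_\gamma\xi}\ge\sum_k|\inn{D_\gamma s_k,\xi}|^2
\end{equation}
for all $x$, $\gamma$ and $\xi$.

We claim that the constant family $(1,h^2)$ lies in the closure of $\mathcal C$. If not, the Hahn--Banach theorem gives a functional with $\Lambda\le0$ on $\mathcal C$ and $\Lambda(1,h^2)>0$. Since $(0,Y)\in\mathcal C$ whenever $Y\ge0$, each $\rho_\gamma$ is positive. Evaluating $\Lambda$ on the element defined by a single section, with equality in \eqref{e:cone}, shows that $(w,\rho)$ is a Hardy inequality. But $\Lambda(1,h^2)>0$ says that $\sum\tr w_x>h^2\sum\tr\rho_\gamma$, contrary to the definition of $h$.

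Choose a net in $\mathcal C$ converging to $(1,h^2)$, with corresponding sections $s_k^\lambda$. Define $V_\lambda(x):E_x\to\ell^2$ by $V_\lambda(x)\xi=(\inn{s^\lambda_k(x),\xi})_k$. By \eqref{e:cone}, for $\xi\in E_y$ and $\gamma$ from $y$ to $z$,
\begin{equation}\label{e:net}
\lim_\lambda|V_\lambda(y)\xi|=|\xi|,\qquad
\limsup_\lambda|V_\lambda(z)T_\gamma\xi-V_\lambda(y)\xi|\le h\,\ell(\gamma)|\xi| .
\end{equation}
Take an ultrafilter containing the tails of the net. For $\xi\in E_y$ and $\zeta\in E_z$, the numbers $\inn{V_\lambda(y)\xi,V_\lambda(z)\zeta}$ are eventually bounded. Their limits along the ultrafilter define a positive semidefinite form on the algebraic direct sum $\bigoplus_xE_x$. Let $H'$ be the Hausdorff completion and let $V(x):E_x\to H'$ be the canonical maps. By \eqref{e:net} this is an isometric family with $\Lip(V)\le h$. It follows that the ranges of $V(x)$, for $x$ in a countable dense set, span a dense subspace of $H'$. So $H'$ is separable and embeds in $H$.
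\end{proof}

\begin{thm}\label{t:stab}
The bundle $E$ has a stabilization if and only if $h(E)<\infty$.
\end{thm}
\begin{proof}
A stabilization is an isometric family with $\Lip(V)<\infty$, so one direction follows from Proposition \ref{p:dual}. Conversely, let $h=h(E)<\infty$ and let $V$ be an isometric family with values in $H$ and $\Lip(V)=h$. We smooth $V$ by local convolutions, as in \cite{GW}.

By (R) there is a locally finite cover by coordinate balls $U_j$, $j\ge1$, with the following properties. On $U_j$ the Euclidean norm and the $\hg$-norm differ by a factor of at most $2$, and there is a trivialization $\psi_j$ over $U_j$ whose connection form has norm at most $\eta$. Let $\{\chi_j\}$ be a smooth partition of unity with compact supports in the $U_j$.

Apply \eqref{e:triv} and the bound on $\Lip(V)$ to straight segments. This shows that $V_j:=V\psi_j^{-1}$ is $2(h+\eta)$-Lipschitz from the Euclidean metric to the operator norm. Convolution with a narrow mollifier therefore gives a norm smooth map $\widetilde V_j$ near the support of $\chi_j$, with
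\[
\|\widetilde V_j\|\le1,\qquad\|d\widetilde V_j\|\le4(h+\eta),\qquad
\|\widetilde V_j-V_j\|\le\frac{2^{-j-1}}{1+\|d\chi_j\|}.
\]
Put $W_j=\widetilde V_j\psi_j$ and $W=\sum_j\chi_jW_j$. Then $W$ is $*$-strongly $C^1$ and $\|W-V\|\le1/2$, so $W^*W\ge1/4$. Since $\sum d\chi_j=0$,
\[
\nabla W=\sum_j\chi_j\nabla W_j+\sum_jd\chi_j\,(W_j-V),
\]
and hence $\|\nabla W\|\le4h+5\eta+1/2$. Lemma \ref{l:polar} turns $W$ into a stabilization.
\end{proof}

\subsection{Patching local trivializations}

\begin{prop}\label{p:patch}
Suppose that $M$ has property A at small scales. Suppose also that there are $r,C>0$ such that over each ball $B$ of radius $r$ there is a family of unitaries $\psi(y)$, from $E_y$ to a fixed Hilbert space, with
\begin{equation}\label{e:loclip}
\|\psi(z)T_\gamma-\psi(y)\|\le C\ell(\gamma)
\end{equation}
for all paths $\gamma$ in $B$ from $y$ to $z$. Then $h(E)<\infty$.
\end{prop}
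\begin{proof}
Take $\phi$ as in Definition \ref{d:A}, with Lipschitz constant $L$ and $\{\phi_i\neq0\}\subset B(x_i,r/2)$. Let $\psi_i$ be the given family over $B(x_i,r)$, extended by zero. Then $V(y)\xi:=(\phi_i(y)\psi_i(y)\xi)_i$ is an isometric family. Let $\gamma$ be a path from $y$ to $z$ of length at most $r/2$. The $i$th component of $V(z)T_\gamma-V(y)$ is
\[
\big(\phi_i(z)-\phi_i(y)\big)\psi_i(z)T_\gamma+\phi_i(y)\big(\psi_i(z)T_\gamma-\psi_i(y)\big).
\]
If $\phi_i(y)\ne0$, the path lies in $B(x_i,r)$. Hence $\|V(z)T_\gamma-V(y)\|\le(L+C)\ell(\gamma)$. Subdividing longer paths gives $\Lip(V)\le L+C$, and Proposition \ref{p:dual} applies.
\end{proof}

\subsection{Bundles of finite rank}
The next result needs no assumption on $M$.

\begin{prop}\label{p:hol}
Suppose that $E$ has finite rank $n$, and that $\|T_\gamma-1\|\le C\ell(\gamma)$ for all loops $\gamma$, where $C>0$. Then there are $r,C'>0$, depending only on $n$ and $C$, such that over each ball of radius $r$ there is a family of unitaries $\psi(y):E_y\to\cc^n$ satisfying \eqref{e:loclip} with constant $C'$.
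\end{prop}
\begin{proof}
Let $B=B(o,r)$, with $r$ to be chosen. For $y,z\in B$, let $T_{zy}$ be the transport from $y$ to $z$ along a minimizing geodesic, chosen so that $T_{yz}=T_{zy}^{-1}$. For $0<t\le r$, put $d_t(y,z)=d(y,z)+t$ when $y\ne z$. This is a metric on $B$ of diameter at most $3r$. Call a family of unitaries $\psi$ \emph{$(K,t)$-good} if the matrices $u_{zy}:=\psi(z)T_{zy}\psi(y)^*$ satisfy
\[
\|u_{zy}-1\|\le Kd_t(y,z)\qquad(y,z\in B).
\]
The constants $c\ge1$ and $c_1,c_2,c_3$ below depend only on $n$.

\smallskip
\emph{Claim. If $K\ge C$, $Kr\le1/3$, and a $(K,t)$-good family exists, then a $(c(C+K^2r),t)$-good family exists.}
\smallskip

Since $\|u_{zy}-1\|\le1$, the principal logarithms $a_{zy}=\log u_{zy}$ are defined. They are skew-adjoint, $a_{yz}=-a_{zy}$, and $\|a_{zy}\|\le2Kd_t(y,z)$.

Consider a closed chain $y_0,\dots,y_k=y_0$ in $B$ of $d_t$-length $\lambda$, and write $a_j=a_{y_jy_{j-1}}$. The product $e^{a_k}\cdots e^{a_1}$ is unitarily equivalent to the holonomy of a loop of length at most $\lambda$. As the $a_j$ are skew-adjoint, this product differs from $1+\sum a_j$ by at most $\frac12(\sum\|a_j\|)^2$. Hence $\|\sum a_j\|\le C\lambda+2K^2\lambda^2$, which is at most $(C+24K^2r)\lambda$ if $\lambda\le12r$.

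A longer chain can be cut into pieces of length at most $6r$, all but the last of length at least $3r$. At each cut insert a step to $y_0$ and the reverse step. This does not change $\sum a_j$, and it produces closed chains of length at most $12r$ and of total length at most $3\lambda$. So every closed chain satisfies
\begin{equation}\label{e:chain}
\Big\|\sum_ja_j\Big\|\le m\lambda,\qquad m:=3(C+24K^2r)\le27K .
\end{equation}

Let $\omega$ be a real linear functional of norm one on the space $\mathfrak u(n)$ of skew-adjoint matrices. Define
\[
f_\omega(y):=\inf\sum_j\big(\omega(a_{y_jy_{j-1}})+m\,d_t(y_{j-1},y_j)\big),
\]
where the infimum is over all chains from $o$ to $y$. By \eqref{e:chain} the sum is nonnegative for closed chains, so $f_\omega$ is finite and $f_\omega(o)=0$. Appending one step to a chain, in either direction, gives $|f_\omega(z)-f_\omega(y)-\omega(a_{zy})|\le m\,d_t(y,z)$. Letting $\omega$ run through a fixed basis, we obtain $f:B\to\mathfrak u(n)$ with $f(o)=0$ and
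\begin{equation}\label{e:pot}
\|a_{zy}-f(z)+f(y)\|\le c_1m\,d_t(y,z).
\end{equation}
In particular $\|f(z)-f(y)\|\le c_2Kd_t(y,z)$ and $\|f\|\le3c_2Kr$.

For skew-adjoint matrices $p,q,a$ we have
\[
\|e^{-p}e^ae^q-1-(a-p+q)\|\le2\big(\|a\|+\|p\|+\|q\|\big)\big(\|a\|+\|p-q\|\big),
\]
as one sees by integrating the derivative of $s\mapsto e^{-q-s(p-q)}e^{sa}e^q$ over $[0,1]$. Take $p=f(z)$, $q=f(y)$ and $a=a_{zy}$. Together with \eqref{e:pot} this gives
\[
\|e^{-f(z)}u_{zy}e^{f(y)}-1\|\le(c_1m+c_3K^2r)\,d_t(y,z).
\]
So the family $e^{-f}\psi$ proves the claim.

Now put $K=4cC$ and $r=C/K^2$, so that $Kr\le1/4$. Fix any unitary $\psi(o)$. The radial family $\psi(y)=\psi(o)T_{oy}$ is $(K,r)$-good, because the triangle with vertices $o,y,z$ has perimeter at most $2d_r(y,z)$. The claim turns a $(K,t)$-good family into a $(K/2,t)$-good one, and the latter is $(K,t/2)$-good. Hence there are $(K,2^{-k}r)$-good families for all $k$.

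Families of unitaries form a compact space in the product topology, and a cluster point of the sequence satisfies $\|\psi(z)T_{zy}-\psi(y)\|\le Kd(y,z)$. Finally, $\|T_\gamma-T_{zy}\|\le2C\ell(\gamma)$ for every path $\gamma$ from $y$ to $z$. We may therefore take $C'=K+2C$.
\end{proof}

\section{Image bundles}\label{s:image}

Let $P$ be a projection valued morphism of $M\times H$. The construction in \cite[Section 5]{Ka1} works over any manifold if the estimates are made along paths.

\begin{prop}\label{p:image}
The spaces $P(x)H$, with the connection $P\circ d$, form a Hilbert bundle $\Img(P)$ of bounded geometry. The inclusion $V:\Img(P)\to M\times H$ is a stabilization with $VV^*=P$.
\end{prop}
\begin{proof}
Choose $r>0$ with $r\|dP\|\le1/2$. For $y\in B(x,r)$ we have $\|P(y)-P(x)\|\le1/2$. Thus $P(x)P(y)P(x)\ge1/2$ on $P(x)H$, and the same holds with $x$ and $y$ interchanged. So the restriction $W_x(y)$ of $P(y)$ to $P(x)H$ satisfies $W_x^*W_x\ge1/2$ and has range $P(y)H$.

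Lemma \ref{l:polar} gives $*$-strongly $C^1$ isometries $V_x(y):P(x)H\to H$ with range $P(y)H$, and $\|dV_x\|$ is bounded independently of $x$. Use the maps $V_x^*$ as trivializations. The transition maps $V_x^*V_{x'}$ are strongly $C^1$, and the connection forms $V_x^*dV_x$ are strongly continuous, skew-adjoint and uniformly bounded. The inclusion is given by $V_x$ in these trivializations, so it is a morphism.
\end{proof}

\begin{cor}\label{c:bg}
A bundle which has a stabilization has bounded geometry.
\end{cor}
\begin{proof}
A stabilization $V$ of $E$ defines a unitary morphism $E\to\Img(VV^*)$. Transporting trivializations by a unitary morphism $u$ changes the norms of the connection forms by at most $\|\nabla u\|$.
\end{proof}

\section{Line bundles without a stabilization}\label{s:counter}

For odd $n\ge3$, let $G_n$ be the Cayley graph of $\mathbb F_2^n/\langle(1,\dots,1)\rangle$ with respect to the images of the standard basis vectors. This is the discrete cube with antipodal vertices identified. It is $n$-regular, and we give its edges length one.

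\begin{lemma}\label{l:cube}
Every closed walk of odd length in $G_n$ has length at least $n$. Every complex function $f$ on the vertices satisfies
\[
2\sum_u|f(u)|^2\le\sum_{\text{\rm edges }uv}|f(u)+f(v)|^2 .
\]
\end{lemma}
\begin{proof}
A closed walk of odd length lifts to a walk between antipodal vertices of the cube. This proves the first claim. The characters of the group correspond to the subsets of $\{1,\dots,n\}$ of even size $k\le n-1$. They are eigenvectors of the adjacency operator $S$, with eigenvalues $n-2k\ge2-n$. The right hand side of the inequality is $\inn{f,(n+S)f}$.
\end{proof}

\begin{prop}\label{p:counter}
Let $M$ be a noncompact manifold of dimension at least three, or a surface of infinite genus. Then there are a complete metric $g$ on $M$ and a smooth Hermitian connection with bounded curvature on $E=M\times\cc$ such that:
\begin{enumerate}
\item For each $R>0$ there is a $C_R$ such that $E$ has a trivialization with $\|A\|\le C_R$ over every ball of radius $R$.
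\item $h(E)=\infty$.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{The connection.} Embed the graphs $G_n$ in $M$, with piecewise smooth edges, as the cores of a locally finite family of disjoint compact handlebodies. The $n$th handlebody has a ball for each vertex and a handle $[0,1]\times D^{N-1}$ for each edge. Let $U_n$ be its interior. If $N\ge3$, this can be done inside disjoint coordinate balls. On a surface of infinite genus, the complement of any compact set contains subsurfaces of arbitrarily large genus, and a finite graph embeds in every surface of sufficiently large genus. So the handlebodies can be chosen one after another, leaving every compact set.

Fix a smooth nondecreasing function $b:[0,1]\to[0,1]$ which is $0$ near $0$ and $1$ near $1$. Let $p_n:U_n\to G_n$ send each ball to its vertex, and send the point $(t,y)$ of a handle to the point $b(t)$ of its edge. Let $\theta_n$ be the smooth closed one-form on $U_n$ which equals $b'(t)\,dt$ on each handle and vanishes on the balls. For a path $\gamma$ in $U_n$, the length of $p_n\circ\gamma$ is $\int_\gamma|\theta_n|$. For a loop $\gamma$, the integral $\int_\gamma\theta_n$ is the signed number of edges in a closed walk homotopic to $p_n\circ\gamma$.

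Choose open sets $G_n\subset U_n''\Subset U_n'\Subset U_n$ and real functions $\chi_n\in C_c^\infty(U_n)$ equal to $1$ on $U_n'$. Put
\[
a:=\pi\sum_n\chi_n\theta_n,\qquad\nabla:=d+ia .
\]
This connection is flat on each $U'_n$, and the parallel transport along each edge of $G_n$ is $-1$.

\emph{The metric.} Let $g_0$ be a complete metric, put $\ep_n=n^{-3/4}$, and define
\[
g:=\Theta g_0+\sum_n\ep_n^2(\chi_n\theta_n)^2 .
\]
The smooth positive function $\Theta$ is chosen so that, with respect to $\Theta g_0$:
\begin{itemize}
\item[(a)] each edge of $G_n$ has length at most $\ep_n$;
\item[(b)] outside $\bigcup U_n''$ we have $\Theta\ge1$, $|a|\le1$ and $|da|\le1$;
\item[(c)] each path from $U_n''$ to $M\setminus U_n'$ has length at least $n$.
\end{itemize}
This is possible, because (a) asks $\Theta$ to be small on $\bigcup G_n$, while (b) and (c) ask it to be large on the disjoint closed set $M\setminus\bigcup U_n''$.

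The metric $g$ is complete. Indeed, by (c) a path of finite length which leaves every compact set meets only finitely many $U_n''$. It therefore ends in the region where $g\ge g_0$, contradicting the completeness of $g_0$. The curvature is bounded by (b).

\emph{Proof of (1).} Let $B$ be a ball of radius $R$. If $B$ misses all the sets $U_n''$, then $|a|\le1$ on $B$.

Suppose that $B$ meets $U_n''$, where $n$ is so large that $n>2R$ and $2k+1<n$, with $k=\lceil R/\ep_n\rceil+2$. By (c), $B\subset U_n'$. There $g\ge\ep_n^2\theta_n^2$, so $p_n(B)$ lies in the subgraph spanned by the vertices within distance $k$ of some vertex $u$. No edge of this subgraph joins two vertices at the same distance from $u$, since that would give a closed walk of odd length at most $2k+1$. The subgraph is thus bipartite, and $\int_\gamma\theta_n$ is even for every loop $\gamma$ in $B$. Hence $\nabla$ has trivial holonomy on $B$, and there is a trivialization over $B$ with $A=0$.

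Only finitely many $n$ remain. The balls of radius $R$ which meet the corresponding sets $U''_n$ lie in one compact set, and $a$ is bounded on it.

\emph{Proof of (2).} An edge $e$ of $G_n$ from $u$ to $v$ has $\ell(e)\le2\ep_n$, and $D_es=-(s(u)+s(v))/\ell(e)$. So Lemma \ref{l:cube} is the Hardy inequality
\[
\sum_u2|s(u)|^2\le\sum_e\ell(e)^2|D_es|^2 .
\]
There are $n/2$ times as many edges as vertices. Therefore $2\le h(E)^2\cdot4\ep_n^2\cdot n/2$, that is, $h(E)^2\ge\sqrt n$. This holds for all odd $n\ge3$.
\end{proof}

\section{The Serre--Swan theorem}\label{s:final}

\begin{proof}[Proof of Theorem \ref{t:A}]
By Corollary \ref{c:stab} and Theorem \ref{t:stab}, the following are equivalent: $\Ga(E)$ is an operator $*$-module, $E$ has a stabilization, and $h(E)<\infty$. On the bundles with these properties, $\Ga$ is a fully faithful functor by Proposition \ref{p:mor}.

Let $X$ be an operator $*$-module. By Proposition \ref{p:mor}, it is unitarily isomorphic to $PC^1_0(M,H)$ for a projection valued morphism $P$ of $M\times H$. By Proposition \ref{p:image}, the bundle $\Img(P)$ has a stabilization $V$ with $VV^*=P$. Then $\Ga(V)$ is a unitary from $\Ga(\Img(P))$ onto $PC^1_0(M,H)$. So $\Ga$ is essentially surjective, and hence an equivalence.
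\end{proof}

\begin{proof}[Proof of Theorem \ref{t:B}]
The listed classes of manifolds have property A at small scales by Lemma \ref{l:A}.

(1) If $h(E)<\infty$, then $E$ has bounded geometry by Theorem \ref{t:stab} and Corollary \ref{c:bg}. The converse follows from \eqref{e:triv} and Proposition \ref{p:patch}. Now apply Theorem \ref{t:A}.

(2) If $h(E)<\infty$, take $V$ as in Proposition \ref{p:dual}. For a loop $\gamma$ based at $x$,
\[
\|T_\gamma-1\|=\|V(x)T_\gamma-V(x)\|\le h(E)\,\ell(\gamma).
\]
Conversely, a linear bound on the holonomy gives $h(E)<\infty$ by Propositions \ref{p:hol} and \ref{p:patch}. Theorem \ref{t:A} again completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:C}]
Every metric on a compact or one-dimensional manifold has Ricci curvature bounded below. So (3) implies (1) by Theorem \ref{t:B}, and (1) clearly implies (2). If (3) fails, Proposition \ref{p:counter} gives a complete metric and a line bundle $E$ of bounded geometry with $h(E)=\infty$. By Theorem \ref{t:A}, $\Ga(E)$ is not an operator $*$-module, so (2) fails.
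\end{proof}

\begin{thebibliography}{99}

\bibitem{BKM} D. Blecher, J. Kaad and B. Mesland, \emph{Operator $*$-correspondences in analysis and geometry}, Proc. Lond. Math. Soc. \textbf{117} (2018), 303--344.

\bibitem{B+} M. Bonamy, N. Bousquet, L. Esperet, C. Groenland, C.-H. Liu, F. Pirot and A. Scott, \emph{Asymptotic dimension of minor-closed families and Assouad--Nagata dimension of surfaces}, J. Eur. Math. Soc. \textbf{26} (2024), 3739--3791; arXiv:2012.02435.

\bibitem{Enf} P. Enflo, \emph{On the nonexistence of uniform homeomorphisms between $L_p$-spaces}, Ark. Mat. \textbf{8} (1969), 103--105.

\bibitem{En} A. Engel, \emph{Uniform $K$-theory, and Poincar\'e duality for uniform $K$-homology}, arXiv:1808.07911.

\bibitem{GP} F. W. Gehring and B. P. Palka, \emph{Quasiconformally homogeneous domains}, J. Analyse Math. \textbf{30} (1976), 172--199.

\bibitem{GW} R. E. Greene and H. Wu, \emph{$C^\infty$ approximations of convex, subharmonic, and plurisubharmonic functions}, Ann. Sci. \'Ecole Norm. Sup. \textbf{12} (1979), 47--84.

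\bibitem{JL} M. J{\o}rgensen and U. Lang, \emph{Geodesic spaces of low Nagata dimension}, arXiv:2004.10576.

\bibitem{Ka1} J. Kaad, \emph{A Serre--Swan theorem for bundles of bounded geometry}, J. Funct. Anal. \textbf{265} (2013), 2465--2499; arXiv:1302.3310.

\bibitem{Ka2} J. Kaad, \emph{Differentiable absorption of Hilbert $C^*$-modules, connections, and lifts of unbounded operators}, arXiv:1407.1389.

\bibitem{KL} J. Kaad and M. Lesch, \emph{Spectral flow and the unbounded Kasparov product}, Adv. Math. \textbf{248} (2013), 495--530.

\bibitem{LLR} N. Linial, E. London and Y. Rabinovich, \emph{The geometry of graphs and some of its algorithmic applications}, Combinatorica \textbf{15} (1995), 215--245.

\bibitem{MR} B. Mesland and A. Rennie, \emph{Nonunital spectral triples and metric completeness in unbounded $KK$-theory}, J. Funct. Anal. \textbf{271} (2016), 2460--2538.

\bibitem{Ri} M. A. Rieffel, \emph{Vector bundles and Gromov--Hausdorff distance}, J. K-Theory \textbf{5} (2010), 39--103.

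\bibitem{Uh} K. Uhlenbeck, \emph{Connections with $L^p$ bounds on curvature}, Comm. Math. Phys. \textbf{83} (1982), 31--42.

\bibitem{Yu} G. Yu, \emph{The coarse Baum--Connes conjecture for spaces which admit a uniform embedding into Hilbert space}, Invent. Math. \textbf{139} (2000), 201--240.

\end{thebibliography}
\end{document}
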